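\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\DS}{D^\Sigma}
\newcommand{\gS}{\gamma^\Sigma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A linear proof for untrapped surfaces]{A linear proof of the Dirac eigenvalue estimate for untrapped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Raulot's lower bound for the Dirac spectrum of an untrapped surface, including its equality case, without the Jang equation. The only equation we solve is Witten's linear equation on the given initial data. The normal connection appearing in Witten's boundary term is removed by a Hodge decomposition and the three lines theorem. The boundary may have any topology, and no assumption on apparent horizons is needed.
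\end{abstract}

\maketitle


\section{Introduction}


In \cite{HMZ}, O. Hijazi, S. Montiel and X. Zhang show that if a compact spin manifold has nonnegative scalar curvature and mean convex boundary $\Sigma$, then the eigenvalues of the Dirac operator of $\Sigma$ satisfy $|\lambda|\geq\frac12\inf_\Sigma H_\Sigma$. Negative lower bounds on the scalar curvature are treated in \cite{HMRo}. In dimension three, S. Raulot \cite{R1} extends both estimates to initial data sets without apparent horizons, replacing $H_\Sigma$ by the length of the mean curvature vector. In \cite{R2} he removes the assumption on horizons and covers dimensions up to seven.

Both of Raulot's proofs rest on the Dirichlet problem for the Jang equation. Solving this quasilinear problem requires a regularization, boundary barriers, compactness and regularity theory for the resulting graphs, and an analysis of their blow-up along horizons \cite{SY,Y,AEM}. One then needs the Schoen--Yau identity for the scalar curvature of the graph and Yau's formula for the mean curvature of its boundary. Only after that is a Dirac equation solved, on the graph. T.-K. A. Chow \cite{C} recently avoided the Jang equation for a consequence of the estimate, the bound on the hyperspherical radius. We know of no such proof for the eigenvalue estimate itself.

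In this paper we give one. The whole nonlinear step is replaced by a short linear argument on the surface $\Sigma$.


\subsection{The main estimate}


Let $(\Omega^3,g)$ be a compact connected Riemannian manifold with nonempty smooth boundary $\Sigma$, not necessarily connected. As in \cite{R1}, $\Omega$ is oriented and carries a spin structure, and $\DS$ is the Dirac operator of the induced spin structure on $\Sigma$. Let $K$ be a smooth symmetric $2$-tensor on $\Omega$, also viewed as an endomorphism, and put
$$
\Pi=K-\Tr(K)g,\qquad \mu=\tfrac12\big(R-|K|^2+\Tr(K)^2\big),\qquad J=\Div\Pi .
$$
Here $R$ is the scalar curvature and $\Div$ is the trace of the covariant derivative. We call $(\Omega,g,K)$ an {\it initial data set} if the dominant energy condition $\mu\geq|J|$ holds.

Let $N$ be the inward unit normal and $H_\Sigma=-\Tr_\Sigma(\nabla N)$ the mean curvature. The boundary is {\it untrapped} if both null expansions $\theta_\pm=H_\Sigma\pm\Tr_\Sigma(K)$ are positive. In that case we write
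$$
|\HH|=\sqrt{\theta_+\theta_-},\qquad c=\tfrac12\inf_\Sigma|\HH|>0 .
$$
The following statement contains Theorem 1 of \cite{R1}.

\begin{theorem}\label{main}
Let $(\Omega^3,g,K)$ be an initial data set with untrapped boundary $\Sigma$. Then every eigenvalue $\lambda$ of $\DS$ satisfies
\begin{equation}\label{estimate}
|\lambda|\geq\frac12\inf_\Sigma\sqrt{H_\Sigma^2-\Tr_\Sigma(K)^2}.
\end{equation}
If equality holds for some eigenvalue, then $(\Omega,g)$ embeds locally and isometrically in the Minkowski spacetime $\R^{3,1}$ as a spacelike hypersurface with second fundamental form $K$.
\end{theorem}

The proof has two parts. For a complex $1$-form $\xi$ on $\Sigma$, set
$$
\DS_\xi=\DS+\gS(\xi),
$$
where $\gS$ is the Clifford multiplication of $\Sigma$, extended complex linearly. Let $\LL$ be the space of pullbacks to $\Sigma$ of smooth closed real $1$-forms on $\Omega$, and define
$$
\alpha=\tfrac12K(N,\cdot)|_{T\Sigma},\qquad \rho=\tfrac14\log(\theta_+/\theta_-),\qquad a=\alpha+d\rho .
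$$
Geometrically, $2a$ is the connection form of the spacetime normal bundle of $\Sigma$ in the frame adapted to the mean curvature vector. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on $\Sigma$. In the first part, Witten's argument gives:

\begin{theorem}\label{boundary}
Under the assumptions of Theorem \ref{main}, for all $b\in\LL$, all $\tau\in\R$ and all smooth spinor fields $\varphi$ on $\Sigma$,
\begin{equation}\label{twisted}
\|(\DS_{\pm a+ib}+i\tau)\varphi\|\geq c\,\|\varphi\| .
\end{equation}
\end{theorem}

In the second part we pass from $a$ and $-a$ to their midpoint $0$. The parameter $b$ cancels one part of $a$ and lets us interpolate the other part over a complex strip. The parameter $\tau$ shows that the inverse operators have no pole in that strip. If $\Sigma$ is a sphere, no interpolation is needed for \eqref{estimate} (Remark \ref{sphere}).

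Like \cite{R1}, we use the Schr\"odinger--Lichnerowicz formula and the ellipticity of the MIT boundary condition. The other tools are textbook ones: Hodge theory and Weyl's law on a surface, Poincar\'e duality, a Fredholm determinant, and one complex variable.

The Dirac--Witten operator and its integral formula come from \cite{W}, and the boundary condition from \cite{GHHP}. The earlier work closest to our first part is that of S. Anco \cite{A}, who uses this boundary problem in the mean curvature frame and obtains a mean curvature inequality for twist-free surfaces. On spheres, the Hodge decomposition of the normal connection is a familiar device; see for instance \cite{KSV}. Bounding Dirac eigenvalues by twisting with a loop of flat connections goes back to Vafa and Witten \cite{VW}, and our use of the three lines theorem is modelled on Stein's interpolation of analytic families \cite{St}. What we believe to be new is the family of estimates \eqref{twisted} and its use to eliminate $a$ in every genus.


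\section{A lower bound for perturbed Dirac operators}


\subsection{Preliminaries}


Let $\mathbb S$ be the spinor bundle of $\Omega$, which has complex rank two. We denote its Hermitian metric, connection, Clifford multiplication and Dirac operator by $\<\,,\>$, $\nabla$, $\gamma$ and $D$. Vectors and $1$-forms are identified through $g$. For real $X$, the map $\gamma(X)$ is skew-Hermitian and $\gamma(X)^2=-|X|^2$.

The restriction $\mathbb S|_\Sigma$ is the spinor bundle of $\Sigma$, with $\gS(X)=\gamma(X)\gamma(N)$. The Hermitian involution $G=i\gamma(N)$ splits a spinor on $\Sigma$ orthogonally as $\varphi=\varphi_++\varphi_-$, where $G\varphi_\pm=\pm\varphi_\pm$. Both $\DS$ and $\gS(\xi)$ anticommute with $G$, so they exchange the two summands.

The volume element of $\Omega$ acts on $\mathbb S$ by a constant sign. Of the two boundary orientations of $\Sigma$, we choose the one for which $\gamma(e_1)\gamma(e_2)\gamma(N)=-1$ in positive orthonormal frames $(e_1,e_2)$. The Hodge star of $\Sigma$ then satisfies
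\begin{equation}\label{star}
\gS(*\xi)=\gamma(\xi)=i\gS(\xi)G .
\end{equation}

Fix a closed real $1$-form $b$ on $\Omega$, and denote its pullback to $\Sigma$ by the same letter. For $\eps\in\{0,1,-1\}$, consider the following connection and its Dirac operator:
$$
\nabla^\eps_X=\nabla_X+ib(X)+\frac{i\eps}2\gamma(KX),\qquad
W^\eps=D+i\gamma(b)-\frac{i\eps}2\Tr(K).
$$
In indices we abbreviate $\pm1$ to $\pm$. Green's formula reads
\begin{equation}\label{green}
\int_\Omega\big(\<W^\eps\psi,\chi\>-\<\psi,W^{-\eps}\chi\>\big)=-(\gamma(N)\psi,\chi).
\end{equation}
Since $db=0$, the connection $\nabla^0$ is $\nabla$ twisted by a flat Hermitian line bundle. The integrated Schr\"odinger--Lichnerowicz formula (see \cite{HMZ}) therefore keeps its usual form:
\begin{equation}\label{SL}
\int_\Omega\Big(|\nabla^0\psi|^2-|W^0\psi|^2+\frac R4|\psi|^2\Big)=\Big(\DS_{ib}\psi-\frac12H_\Sigma\psi,\psi\Big).
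\end{equation}
From it we derive Witten's inequality in the form we need.

\begin{proposition}\label{witten}
If $\eps=\pm1$ and $\psi$ is a smooth solution of $W^\eps\psi=0$, then
$$
\int_\Omega|\nabla^\eps\psi|^2\leq 2\re\big(\DS_{\alpha+ib}\psi_\eps,\psi_{-\eps}\big)
-\frac12\int_\Sigma\big(\theta_-|\psi_\eps|^2+\theta_+|\psi_{-\eps}|^2\big).
$$
\end{proposition}

\begin{proof}
Define a real vector field $V$ by $g(V,X)=\<i\gamma(X)\psi,\psi\>$. Then $|V|\leq|\psi|^2$ and, in an orthonormal frame,
$$
\Div(\Pi V)=J(V)+2\re\sum_{j=1}^3\<\nabla^0_{e_j}\psi,i\gamma(\Pi e_j)\psi\>.
$$
Expanding the squares and using $|K|^2-\Tr(K)^2=R-2\mu$, we obtain
\begin{align*}
|\nabla^\eps\psi|^2-|W^\eps\psi|^2
={}&|\nabla^0\psi|^2-|W^0\psi|^2+\frac R4|\psi|^2\\
&+\frac\eps2\Div(\Pi V)-\frac12\big(\mu|\psi|^2+\eps J(V)\big).
\end{align*}
The last bracket is nonnegative because $\mu\geq|J|$. Along $\Sigma$ we have $\Pi N=2\alpha-\Tr_\Sigma(K)N$, so \eqref{star} gives
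$$
-\tfrac12\,g(\Pi V,N)=\big\<\big(\gS(\alpha)+\tfrac12\Tr_\Sigma(K)\big)G\psi,\psi\big\>.
$$
By \eqref{SL} and the divergence theorem,
$$
\int_\Omega|\nabla^\eps\psi|^2\leq\big((\DS_{ib}+\eps\gS(\alpha)G)\psi,\psi\big)
-\frac12\big((H_\Sigma-\eps\Tr_\Sigma(K)G)\psi,\psi\big).
$$
The operator $\DS_{ib}+\eps\gS(\alpha)G$ is symmetric and exchanges the two summands. Since $\eps G\psi_{\pm\eps}=\pm\psi_{\pm\eps}$, the right-hand side is the one in the statement.
\end{proof}


\subsection{The boundary estimate}


We use the Fredholm alternative for the MIT condition \cite[Sections 7 and 8]{BB}. Let $W$ be $D$ plus a smooth endomorphism, with formal adjoint $W^*$. The boundary conditions $\psi_+=0$ and $\psi_-=0$ are elliptic and adjoint to each other. Hence, if the problem $W^*\chi=0$, $\chi_\mp=0$ has no nonzero smooth solution, then $W\psi=0$ has a smooth solution with any prescribed smooth $\psi_\pm$.

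\begin{lemma}\label{solve}
For $\eps=\pm1$, the equation $W^\eps\psi=0$ has a smooth solution with any prescribed smooth boundary value $\psi_\eps$.
\end{lemma}

\begin{proof}
By \eqref{green}, the adjoint problem is $W^{-\eps}\chi=0$, $\chi_{-\eps}=0$. For such a $\chi$, Proposition \ref{witten} gives
$$
\int_\Omega|\nabla^{-\eps}\chi|^2+\frac12\int_\Sigma\theta_+|\chi_\eps|^2\leq0 .
$$
So $\chi$ is $\nabla^{-\eps}$-parallel and vanishes on $\Sigma$. Hence $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Extend $b$ to a closed form on $\Omega$, and use Lemma \ref{solve} to solve
$$
W^+\psi=0,\quad\psi_+=e^\rho\varphi_+\qquad\text{and}\qquad W^-\chi=0,\quad\chi_-=e^\rho\varphi_- .
$$
Collect the remaining boundary values in $\eta=e^\rho(\psi_-+\chi_+)$. We have $\DS_{\alpha+ib}(e^\rho\varphi)=e^\rho\DS_{a+ib}\varphi$ and $\theta_-e^{2\rho}=\theta_+e^{-2\rho}=|\HH|\geq2c$. Adding the inequalities of Proposition \ref{witten} for $\psi$ and $\chi$ therefore gives
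\begin{equation}\label{sum}
\int_\Omega\big(|\nabla^+\psi|^2+|\nabla^-\chi|^2\big)\leq2\re\big(\DS_{a+ib}\varphi,\eta\big)-c\|\eta\|^2-c\|\varphi\|^2 .
\end{equation}
By \eqref{green}, $(G\psi,\chi)=0$, that is $(\psi_+,\chi_+)=(\psi_-,\chi_-)$. Consequently
$$
(\varphi,\eta)=(\psi_+,\chi_+)+(\chi_-,\psi_-)
$$
is real, and we may add $i\tau$ to $\DS_{a+ib}$ in \eqref{sum} without changing the right-hand side. Completing the square in $\eta$ yields
\begin{equation}\label{defect}
\int_\Omega|\nabla^+\psi|^2\leq\frac1c\|(\DS_{a+ib}+i\tau)\varphi\|^2-c\|\varphi\|^2 .
\end{equation}
This proves \eqref{twisted} for $+a$. Replacing $K$ by $-K$ preserves the hypotheses and the constant $c$, and changes $a$ into $-a$.
\end{proof}


\section{Removing the normal connection}


Each operator $\DS_\xi+i\tau:H^1\to L^2$ is a compact perturbation of $\DS$, so it is Fredholm of index zero. A lower bound such as \eqref{twisted} thus means that the operator is invertible and that its inverse has norm at most $1/c$ on $L^2$.


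\subsection{The Hodge decomposition}


\begin{lemma}\label{hodge}
There exist $\beta,\beta'\in\LL$ such that $a=\beta+*\beta'$.
\end{lemma}

\begin{proof}
Functions on $\Sigma$ extend to $\Omega$, so $\LL$ contains all exact forms. By the Hodge decomposition, it remains to show that every harmonic $1$-form lies in $L+*L$, where $L$ is the space of harmonic forms in $\LL$. This space is isomorphic to the image of the first map in the exact sequence
$$
H^1(\Omega;\R)\longrightarrow H^1(\Sigma;\R)\longrightarrow H^2(\Omega,\Sigma;\R).
$$
Under Poincar\'e--Lefschetz duality the two maps are transposes of each other, up to sign. They have the same rank, so $\dim L=\frac12\dim H^1(\Sigma;\R)$. Stokes' formula gives $\int_\Sigma b_1\wedge b_2=0$ for $b_1,b_2\in L$. Hence $L$ and $*L$ are orthogonal, and together they span the harmonic forms.
\end{proof}

Fix such $\beta$ and $\beta'$. We claim that, for $\eps=\pm1$, $b\in\LL$ and real $t,\tau$,
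\begin{equation}\label{path}
\|(\DS_{\eps(\beta+t*\beta')+ib}+i\tau)\varphi\|\geq c\,\|\varphi\|\qquad\text{if $t=1$ or $\tau=0$.}
\end{equation}
For $t=1$ this is \eqref{twisted}. For $\tau=0$, identity \eqref{star} shows that the operator acts on $\varphi_\pm$ as $\DS_{\eps a+ib_\pm}$, where $b_\pm=b\pm\eps(t-1)\beta'\in\LL$. The images of $\varphi_+$ and $\varphi_-$ are orthogonal, so it suffices to apply \eqref{twisted} to each of these two spinors.

\begin{remark}\label{sphere}
If $\Sigma$ is a sphere, \eqref{estimate} is already proved. In that case $\beta=df$, so $\DS_\beta=e^{-f}\DS e^{f}$ has the same eigenvalues as $\DS$. By \eqref{path}, they have modulus at least $c$.
\end{remark}


\subsection{Interpolation}


We recall the regularized determinant (\cite[Chapter 9]{Si}, \cite[Chapter IV]{GK}). Let $\mathcal S_3$ be the Banach ideal of compact operators whose singular values lie in $\ell^3$. For $A\in\mathcal S_3$ with eigenvalues $\nu_k$, counted with algebraic multiplicity, put
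$$
{\det}_3(1+A)=\prod_k(1+\nu_k)\,e^{-\nu_k+\nu_k^2/2}.
$$
This function is continuous on $\mathcal S_3$, holomorphic along holomorphic families, and invariant under conjugation. It vanishes exactly when $1+A$ is not invertible.

\begin{proposition}\label{strip}
For $|\re z|\leq1$, the operator $\DS_{z\beta}$ is invertible and $\|(\DS_{z\beta})^{-1}\|\leq1/c$.
\end{proposition}

\begin{proof}
{\it Making the family periodic.} Let $0<\delta<c$. Rational classes are dense in the finite-dimensional space $H^1(\Omega;\R)$, so there is $\beta_0\in\LL$ with rational periods and $\sup|\beta-\beta_0|\leq\delta$. For some $\ell>0$ the periods of $\ell\beta_0$ lie in $2\pi\mathbb Z$. Then $i\ell\beta_0=u^{-1}du$ for a smooth map $u:\Sigma\to S^1$, and
\begin{equation}\label{gauge}
\DS_{\xi+i\ell\beta_0}=u^{-1}\DS_\xi\,u\qquad\text{for every }\xi .
\end{equation}
For $\eps=\pm1$ and real $s,t$, put $\xi_\eps(s,t)=(\eps+is)\beta_0+\eps t*\beta'$. Taking $b=s\beta_0$ in \eqref{path} gives
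\begin{equation}\label{path0}
\|(\DS_{\xi_\eps(s,t)}+i\tau)\varphi\|\geq(c-\delta)\|\varphi\|\qquad\text{if $t=1$ or $\tau=0$.}
\end{equation}

\smallskip
{\it Excluding poles.} Fix $m>\sup(|\beta_0|+|\beta'|)$ and consider forms $\xi$ with $\sup|\re\xi|<m$. The operator $\DS_\xi-\gS(\re\xi)$ is self-adjoint, so $Q_\xi=(\DS_\xi+im)^{-1}$ exists. By Weyl's law the $k$-th singular value of $Q_0$ is $O(k^{-1/2})$. Hence $Q_\xi=Q_0(1+\gS(\xi)Q_0)^{-1}$ is a holomorphic function of $\xi$ with values in $\mathcal S_3$. Define
$$
F(\xi,\tau)={\det}_3\big((\DS_\xi+i\tau)Q_\xi\big)={\det}_3\big(1+i(\tau-m)Q_\xi\big).
$$
This function is continuous, and holomorphic in $\xi$. It vanishes exactly when $\DS_\xi+i\tau$ is not invertible. Moreover $F(\xi,m)=1$, and $F(\xi+i\ell\beta_0,\tau)=F(\xi,\tau)$ by \eqref{gauge}.

Thus $f(z)=F(z\beta_0,0)$ is holomorphic on the closed annulus $\{|\re z|\leq1\}/i\ell\mathbb Z$. Consider the loops
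$$
s\longmapsto F(\xi_\eps(s,t),\tau),\qquad s\in\R/\ell\mathbb Z,
$$
as $(t,\tau)$ moves along straight segments from $(0,0)$ to $(1,0)$ and then to $(1,m)$. By \eqref{path0}, none of them passes through $0$. The first loop is $s\mapsto f(\eps+is)$ and the last is constant. So $f$ has winding number zero on both boundary circles. By the argument principle, $f$ has no zeros in the annulus.

\smallskip
{\it The three lines theorem.} It follows that $(\DS_{z\beta_0})^{-1}$ exists and is holomorphic on the strip $|\re z|\leq1$. Its norm is continuous, and periodic by \eqref{gauge}, hence bounded. On the two boundary lines this norm is at most $1/(c-\delta)$, by \eqref{path0} with $t=\tau=0$. The three lines theorem, applied to the functions $z\mapsto((\DS_{z\beta_0})^{-1}\varphi,\eta)$, gives the same bound on the whole strip. Therefore
$$
\|\DS_{z\beta}\varphi\|\geq(c-\delta-|z|\delta)\|\varphi\| ,
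$$
and we conclude by letting $\delta\to0$ with $z$ fixed.
\end{proof}


\subsection{Proof of Theorem \ref{main}}


Inequality \eqref{estimate} is Proposition \ref{strip} at $z=0$.

\medskip

Suppose that equality holds. Since $G$ anticommutes with $\DS$, the space $E=\ker(\DS-c)$ is nonzero. In dimension three, $\mathbb S$ has a parallel quaternionic structure commuting with Clifford multiplication by real vectors. This structure preserves $E$, so $\dim_{\mathbb C}E\geq2$.

Let $\varphi\in E$. The spinor $G\varphi$ has eigenvalue $-c$ and is thus orthogonal to $\varphi$, which means that $\|\varphi_+\|=\|\varphi_-\|$. By Proposition \ref{strip}, the holomorphic function $z\mapsto((\DS_{z\beta})^{-1}\varphi,\varphi)$ has modulus at most $\|\varphi\|^2/c$ on the strip. It takes this value at $z=0$, so it is constant. At $z=1$, the equality case of the Cauchy--Schwarz inequality gives $\DS_\beta\varphi=c\varphi$.

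Now fix a closed form $b$ on $\Omega$ extending $-\beta'$. By \eqref{star},
$$
\DS_{a+ib}\varphi_+=\DS_\beta\varphi_+=c\varphi_- .
$$
Hence the right-hand side of \eqref{defect} vanishes for the spinor $\varphi_+$ and $\tau=0$. We obtain a $\nabla^+$-parallel spinor $\psi$ on $\Omega$ with $\psi_+=e^\rho\varphi_+$. The map $\varphi\mapsto\varphi_+$ is injective on $E$, so there are two linearly independent parallel spinors. As $\Omega$ is connected and $\mathbb S$ has rank two, they form a frame, and $\nabla^+$ is flat. Since $db=0$, this means that
$$
R^{\mathbb S}(X,Y)-\frac14[\gamma(KX),\gamma(KY)]+\frac i2\gamma\big((\nabla_XK)Y-(\nabla_YK)X\big)=0,
$$
where $R^{\mathbb S}$ is the curvature of $\nabla$ on $\mathbb S$. The last term is Hermitian and the rest is skew-Hermitian, so the two parts vanish separately. Take the commutator of the skew-Hermitian part with $\gamma(Z)$ and use $[R^{\mathbb S}(X,Y),\gamma(Z)]=\gamma(R(X,Y)Z)$. We find
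\begin{align*}
(\nabla_XK)Y&=(\nabla_YK)X,\\
R(X,Y)Z&=K(X,Z)KY-K(Y,Z)KX .
\end{align*}

These are the Codazzi and Gauss equations of a spacelike hypersurface in $\R^{3,1}$, and the usual argument produces the embedding, up to the boundary. Namely, equip $T\Omega\oplus\R T$ with the Lorentzian metric extending $g$ for which $T$ is a unit timelike normal. The two equations say that the metric connection
$$
\overline\nabla_XY=\nabla_XY+K(X,Y)T,\qquad\overline\nabla_XT=KX
$$
is flat. A local parallel orthonormal frame identifies the fibres with $\R^{3,1}$, and we may arrange that $T$ is future directed. The inclusion of $T\Omega$ becomes an $\R^{3,1}$-valued $1$-form, which is closed because $K$ is symmetric. A local primitive of this form is an isometric immersion with unit normal $T$ and second fundamental form $K$. On a smaller neighbourhood it is an embedding.
\hfill$\square$

\begin{remark}
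Identity \eqref{star} and Lemma \ref{hodge} use that $\Sigma$ is a surface. The argument covers the setting of Theorem 1 of \cite{R1}, but not the higher dimensions treated in \cite{R2}.
\end{remark}


\begin{thebibliography}{GHHP}

\bibitem[A]{A} S. C. Anco, {\it Spinor derivation of quasilocal mean curvature mass in General Relativity}, arXiv:1310.8199.

\bibitem[AEM]{AEM} L. Andersson, M. Eichmair and J. Metzger, {\it Jang's equation and its applications to marginally trapped surfaces}, Contemp. Math. {\bf 554}, Amer. Math. Soc., 2011.

\bibitem[BB]{BB} C. B\"ar and W. Ballmann, {\it Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. {\bf 17} (2012), 1--78; arXiv:1101.1196.

\bibitem[C]{C} T.-K. A. Chow, {\it Sharp fill-in inequalities and rigidity for spin initial data sets}, arXiv:2611.19617.

\bibitem[GHHP]{GHHP} G. W. Gibbons, S. W. Hawking, G. T. Horowitz and M. J. Perry, {\it Positive mass theorems for black holes}, Comm. Math. Phys. {\bf 88} (1983), 295--308.

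\bibitem[GK]{GK} I. C. Gohberg and M. G. Krein, {\it Introduction to the theory of linear nonselfadjoint operators}, Transl. Math. Monogr. {\bf 18}, Amer. Math. Soc., 1969.

\bibitem[HMR]{HMRo} O. Hijazi, S. Montiel and A. Rold\'an, {\it Dirac operators on hypersurfaces of manifolds with negative scalar curvature}, Ann. Global Anal. Geom. {\bf 23} (2003), 247--264.

\bibitem[HMZ]{HMZ} O. Hijazi, S. Montiel and X. Zhang, {\it Dirac operator on embedded hypersurfaces}, Math. Res. Lett. {\bf 8} (2001), 195--208.

\bibitem[KSV]{KSV} J. Kopi\'nski, A. Soria and J. A. Valiente Kroon, {\it New spinorial mass-quasilocal angular momentum inequality for initial data with marginally future trapped surface}, arXiv:2310.19900.

\bibitem[R1]{R1} S. Raulot, {\it The Dirac operator on untrapped surfaces}, Comm. Math. Phys. {\bf 318} (2013), 411--427.

\bibitem[R2]{R2} S. Raulot, {\it Dirac eigenvalues and spacetime mean curvature estimates for DEC spin fill-ins}, arXiv:2609.08720.

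\bibitem[SY]{SY} R. Schoen and S.-T. Yau, {\it Proof of the positive mass theorem. II}, Comm. Math. Phys. {\bf 79} (1981), 231--260.

\bibitem[Si]{Si} B. Simon, {\it Trace ideals and their applications}, 2nd ed., Math. Surveys Monogr. {\bf 120}, Amer. Math. Soc., 2005.

\bibitem[St]{St} E. M. Stein, {\it Interpolation of linear operators}, Trans. Amer. Math. Soc. {\bf 83} (1956), 482--492.

\bibitem[VW]{VW} C. Vafa and E. Witten, {\it Eigenvalue inequalities for fermions in gauge theories}, Comm. Math. Phys. {\bf 95} (1984), 257--276.

\bibitem[W]{W} E. Witten, {\it A new proof of the positive energy theorem}, Comm. Math. Phys. {\bf 80} (1981), 381--402.

\bibitem[Y]{Y} S.-T. Yau, {\it Geometry of three manifolds and existence of black hole due to boundary effect}, Adv. Theor. Math. Phys. {\bf 5} (2001), 755--767.

\end{thebibliography}

\end{document}
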